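# Smooth models for the whole Whitehead tower: symmetries of gerbe towers and Fréchet–Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk proved that the symmetries of the basic gerbe on a compact, simple, simply connected Lie group form a smooth model of its 3-connected cover. We extend this to every higher connected cover of every simply connected Lie group, and we determine exactly which gerbes yield string groups. We then show that higher groups can be avoided altogether: every homotopy-theoretic extension of a Lie group with finitely many components is realised by an extension of Fréchet–Lie groups. In particular, the fivebrane group and every loop space have Fréchet–Lie models. Finally, we decide when the symmetry group reduces to an iterated central extension by circles and finite groups.

## 1. Introduction

We use the framework of Bunk [Bu]. Let $\mathbf S$ be the ∞-category of spaces and $\mathbf H=\mathrm{Fun}(\mathrm{Cart}^{op},\mathbf S)$. Write $\int:\mathbf H\to\mathbf S$ for the smooth singular complex functor $\mathrm S_e$, and call $\int X$ the *shape* of $X$. Manifolds and Lie groups are finite-dimensional unless called Fréchet. The letter $H$ denotes a compact, simple, simply connected Lie group.

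Let $G$ be a Lie group and $\Theta\to\int G$ a morphism of group objects in $\mathbf S$. A **model** of $\Theta$ is a morphism $\Gamma\to G$ of group objects in $\mathbf H$ that is objectwise surjective on $\pi_0$ and satisfies $\int\Gamma\simeq\Theta$ as group objects over $\int G$. By [Bu, Thm. 1.1], $\Gamma$ is then an extension of $G$.

We write $G\langle n\rangle$ for the $n$-connected cover of $\int G$. A model of $H\langle3\rangle$ is a smooth string group extension in Bunk's sense. The formal pullback $G\times_{\int G}G\langle n\rangle$ is always a model when $G$ is connected, so the question is which *geometric* groups are models.

### Previous results

* **Symmetries of gerbes.** The main theorem of [Bu], building on Bunk–Müller–Szabo [BMS], says that the 2-group $\mathrm{Sym}(\mathcal G)$ of lifts of left translations to the basic gerbe $\mathcal G$ on $H$ is a model of $H\langle3\rangle$. Fiorenza–Rogers–Schreiber [FRS] treat the gerbe with a full connection, and Bunk–Shahbazi [BS] treat it with a 1-connection. Both papers also construct symmetry extensions for higher gerbes.
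* **Fréchet–Lie groups.** Nikolaus–Sachse–Wockel [NSW], building on Stolz [St], realise $H\langle3\rangle$ as a Fréchet–Lie group. Their construction relies on the projective unitary group of a Hilbert space being a $K(\mathbb Z,2)$.
* **Central extensions.** Lie 2-group models of $H\langle3\rangle$ appear in [BCSS, He, SP]. Schommer-Pries's model is finite-dimensional and essentially unique. The fivebrane group $\mathrm{Spin}(N)\langle7\rangle$ has models as a smooth 6-group [FSS] and as a finite-dimensional Lie 7-group [Wo]. Rogers–Wolfson [RW] integrate every finite-type Lie ∞-algebra to a finite-dimensional Lie ∞-group.

### Results of this paper

A **gerbe tower** $P\to X$ is a finite composite of principal bundles with structure groups $B^jU(1)$, $j\ge1$, or $B^jF$, $j\ge2$, with $F$ finite abelian. If $G$ acts on $X$, let $\mathrm{Sym}_G(P)$ be the group of pairs consisting of an element of $G$ and a self-equivalence of $P$ covering it (see §3).

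**Theorem A.** In (1) and (2), let $G$ be any simply connected Lie group, acting on itself by left translation, and let $n\geq3$.

1. Up to equivalence, there is exactly one gerbe tower $P_n\to G$ whose shape is the $n$-connected cover.
2. $\mathrm{Sym}_G(P_n)\to G$ is a model of $G\langle n\rangle$. For $G=H$ and $n=3$ it is Bunk's extension.
3. For any group object $G$ of $\mathbf H$ acting on any manifold $X$, and any gerbe tower $P\to X$, there is an equivalence of group objects $\int\mathrm{Sym}_G(P)\simeq\mathrm{Sym}_{\int G}(\int P)$ over $\int G$.
4. Let $H$ act on a manifold $M$ carrying a bundle gerbe $\mathcal G$. Then $\mathrm{Sym}(\mathcal G)\to H$ is a smooth string group extension if and only if $M$ is connected, $\mathrm H^1(M;\mathbb Z)=\mathrm H^2(M;\mathbb Z)=0$, and an orbit map pulls the Dixmier–Douady class back to a generator of $\mathrm H^3(H;\mathbb Z)$.

For a connected group that is not simply connected, apply (2) to its universal cover.

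**Theorem B.** Let $G$ be a Lie group with finitely many components. Let $\Theta\to\int G$ be any morphism of group objects in $\mathbf S$ that is surjective on $\pi_0$. Then $\Theta$ has a model which is an extension of Fréchet–Lie groups
$$1\to A\to\widehat G\to G\to1,$$
with $\widehat G\to G$ a smooth principal $A$-bundle. The underlying topological group of $\widehat G$ also has weak homotopy type $\Theta$. If $G$ is compact, $\widehat G$ can be taken to be an open subset of $G\times(\text{a Fréchet space})$, mapping to $G$ by the projection.

Thus every connected cover of a connected Lie group, including the fivebrane group, is realised by a Fréchet–Lie group. Taking $G=1$, so is every loop space, for example every $K(\mathbb Z,n)$. This is a smooth counterpart of Milnor's topological group models of loop spaces [M1]. To my knowledge it is new already for the fivebrane group.

Call a model $\Gamma$ of $G\langle n\rangle$ **toral** if it is obtained from $G$ by finitely many central extensions by groups $B^jU(1)$, $j\ge1$, and $B^jF$, $j\geq 2$. Let
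$$\chi^i:\mathrm H^i(BG;\mathbb R)\to \mathrm H^i(BG;\mathcal O)$$
be induced by the inclusion of the constants into the presheaf $\mathcal O$ of smooth real functions. Its target is the smooth group cohomology of $G$.

**Theorem C.** Let $G$ be a simply connected Lie group and $n\ge3$.

1. $G\langle n\rangle$ has a toral model if and only if $\chi^i=0$ for $0<i\le n+1$.
2. If $G$ is compact, the space of toral models is contractible.
3. Every toral model $\Gamma$ has a homomorphism $\Gamma\to\mathrm{Sym}_G(P_n)$ over $G$ that is an equivalence on shapes.
4. Let $\mathrm{String}(H)$ be the toral model of $H\langle3\rangle$. Let $C_0^\infty(H)$ be the $H$-module of smooth real functions with Haar mean zero. Then Bunk's group satisfies $\mathrm{Sym}(\mathcal G)\simeq\mathrm{String}(H)\ltimes BC_0^\infty(H)$ as a group object of $\mathbf H$.

For $n=3$, parts (1) and (2) of Theorem C are essentially in [SP, WW]. Existence for compact $G$ is close to the results of [FSS, He, RW]. The contributions here are the exact criterion and uniqueness at all stages, and the comparison with symmetry groups. Example 5.1 shows that Theorems A and B cover cases in which no toral model exists.

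## 2. Shapes and gerbe towers

The letter $c$ denotes a cartesian space, and $[X,Y]$ is the internal hom of $\mathbf H$. We identify spaces with constant presheaves. We use four facts, the first two from [Bu].

**(S1)** The functor $\int$ is left adjoint to the constant-presheaf functor, preserves finite products, and sends a manifold to its homotopy type. Hence it turns smooth homotopies into homotopies, and $[X,K]\simeq\mathrm{Map}(\int X,K)$ for every space $K$.

**(S2)** If $\Gamma$ is a group object and $P$ is the fibre of a map $X\to B\Gamma$, then $\int P$ is the fibre of $\int X\to\int B\Gamma\simeq B\int\Gamma$.

**(S3)** If $K'\to K$ is a map of spaces and $X\to K$ is a map in $\mathbf H$, then $\int(X\times_KK')\simeq(\int X)\times_KK'$. Indeed, both sides preserve colimits in $X$, and they agree for $X=c$.

**(S4)** Call an inclusion $X'\subset X$ of presheaves of sets *dense* if every map $c\to X$ factors through $X'$ locally on $c$. Dense inclusions are shape equivalences.

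To prove (S4), note that a map is a shape equivalence if all its pullbacks to representables are, because colimits are universal. So it suffices to treat a dense $R\subset c$. For some open cover $\mathcal U$ of $c$, it contains the presheaf $R_{\mathcal U}$ of maps landing in one member of $\mathcal U$. This presheaf is the realisation of the Čech nerve. Hence $R_{\mathcal U}\to c$ is a shape equivalence, by (S1) and Segal's theorem that a paracompact space is the homotopy colimit of the Čech nerve of any open cover [Se]. The pullbacks of $R_{\mathcal U}\subset R$ to representables have the same form, so this inclusion is a shape equivalence too. Hence so is $R\subset c$.

Call a map **linear** if it is a finite composite of base changes of maps $*\to B^jN$, where $j\ge2$ and $N$ is a presheaf of $\mathcal O$-modules. Linear maps are stable under base change.

**Lemma 2.1.** A linear map is a shape equivalence. Objectwise its fibres are nonempty and connected, so it is objectwise bijective on $\pi_0$.

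*Proof.* Scalar multiplication $\mathbb R\times N\to N$ contracts $N$ smoothly. So $\int B^jN\simeq *$, and (S2) gives the first claim. The objectwise fibres of $*\to B^jN$ are the connected spaces $K(N(c),j-1)$. ∎

For a finitely generated abelian group $\pi\cong\mathbb Z^r\oplus F$ with $F$ finite, and $k\ge2$, put
$$\mathbf T(\pi,k)=\mathrm{fib}\big(K(\pi,k)\to B^k(\pi\otimes\mathcal O)\big)\simeq B^{k-1}U(1)^r\times B^kF .$$
Then $B\mathbf T(\pi,k)\simeq\mathbf T(\pi,k+1)$. The map $\mathbf T(\pi,k)\to K(\pi,k)$ is linear, so it is a shape equivalence.

A **gerbe of degree $k\ge3$** on $X$ is a map $X\to\mathbf T(\pi,k)$. Its total space $P$ is the fibre of this map, and its *class* is the induced element of $\mathrm H^k(\int X;\pi)$. Gerbe towers are the finite composites of such maps $P\to X$. Bundle gerbes on manifolds are the case $(\pi,k)=(\mathbb Z,3)$.

Put $\mathrm H^i(X;\mathcal O)=\pi_0\mathrm{Map}(X,B^i\mathcal O)$. The definition and (S2) give:

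**(G)** A class $u\in \mathrm H^k(\int X;\pi)$ is the class of a gerbe if and only if its image in $\mathrm H^k(X;\pi\otimes\mathcal O)$ vanishes. In that case $\int P$ is the fibre of $u:\int X\to K(\pi,k)$.

Call $X$ **acyclic** if $\mathrm H^i(c\times X;\mathcal O)=0$ for all $c$ and all $i>0$. For a manifold these groups are the usual sheaf cohomology groups, so manifolds are acyclic by partitions of unity.

**Lemma 2.2.** A gerbe tower $P\to X$ induces an isomorphism on $\mathrm H^*(-;\mathcal O)$. If $X$ is acyclic, so is $P$.

*Proof.* Call $Y$ *negligible* if $B^i\mathcal O\to[Y,B^i\mathcal O]$ is an equivalence for every $i$. Negligible objects are closed under finite products and geometric realisations. So if a group object is negligible, its delooping is too.

If $L$ is a compact Lie group, then $BL$ is negligible. Indeed, the manifolds $c\times L^p$ are acyclic, so the bar complex $C^\infty(c\times L^\bullet)$ computes $\mathrm H^*(c\times BL;\mathcal O)$. Haar integration over the last variable contracts this complex onto $C^\infty(c)$. It follows that $\mathbf T(\pi,j)$ is negligible for $j\ge2$.

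Let $P\to X$ be a single gerbe of degree $k$. Since $\mathbf T(\pi,k)$ is objectwise connected, the pullback of $P$ along any $c\to X$ is $c\times\mathbf T(\pi,k-1)\to c$. The functor $\mathrm{Map}(-,B^i\mathcal O)$ inverts these pullbacks, so it inverts their colimit $P\to X$. The first claim follows by composition. For the second, apply the first to $c\times P\to c\times X$. ∎

For a map $P\to X$, put $P^\delta=X\times_{\int X}\int P$.

**Lemma 2.3.** Let $P\to X$ be a gerbe tower.

1. The map $P\to P^\delta$ is a finite composite of base changes of maps $*\to B^j\mathcal O^r$ with $j\ge2$.
2. If $Y$ is acyclic, then $[Y,P]\to[Y,P^\delta]$ is linear.

*Proof.* For a single gerbe, (G) shows that $P^\delta$ is the fibre of $X\to K(\pi,k)$. It therefore maps to
$$\mathrm{fib}\big(\mathbf T(\pi,k)\to K(\pi,k)\big)=B^{k-1}(\pi\otimes\mathcal O),$$
and the fibre of this map is $P$.

For a composite $P\to Q\to X$, factor the map in question as
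$$P\to Q\times_{\int Q}\textstyle\int P\to X\times_{\int X}\int P.$$
The second arrow is a base change of $Q\to Q^\delta$. Induction proves (1).

The functor $[Y,-]$ preserves pullbacks. Acyclicity says that $[Y,B^j\mathcal O^r]\simeq B^j[Y,\mathcal O^r]$, and $[Y,\mathcal O^r]$ is an $\mathcal O$-module. This proves (2). ∎

Part (2) takes the place of the smooth Oka principle [BBP; SS, Thm. 3.3.53]. That principle concerns maps out of a manifold, whereas we need maps out of the higher stack $P$.

## 3. Proof of Theorem A

Let a group object $G$ act on $X$, and let $p:P\to X$ be a map. The endomorphisms of the arrow $p$ form a monoid $[X,X]\times_{[P,X]}[P,P]$. Pulling back along the action $G\to[X,X]$ gives a monoid
$$\mathrm{End}_G(P)=G\times_{[P,X]}[P,P].$$
Define $\mathrm{Sym}_G(P)$ to be its group of invertible elements. The same definitions make sense in $\mathbf S$.

**Part (3).** We only need $X$ to be acyclic. Since $\int$ preserves products, taking shapes gives a morphism of monoids
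$$\mathrm{End}_G(P)\longrightarrow G\times_{\int G}\mathrm{End}_{\int G}(\textstyle\int P).\tag{3.1}$$
By (S1), its target is $G\times_{[P,X]}[P,P^\delta]$. So (3.1) is a base change of $[P,P]\to[P,P^\delta]$. The object $P$ is acyclic by Lemma 2.2, so (3.1) is linear by Lemma 2.3.

In particular, (3.1) is objectwise an isomorphism of monoids on $\pi_0$. An element is therefore invertible exactly when its image is. Hence
$$\mathrm{Sym}_G(P)\longrightarrow G\times_{\int G}\mathrm{Sym}_{\int G}(\textstyle\int P)\tag{3.2}$$
is a base change of (3.1), and is linear. Lemma 2.1 and (S3) now give (3).

**Part (1).** The group $G$ is 2-connected, and its homotopy groups are finitely generated. Put $P_2=G$. Suppose $P_{k-1}$ is a gerbe tower with shape $G\langle k-1\rangle$. It is acyclic by Lemma 2.2. By (G), the fundamental class in $\mathrm H^k(G\langle k-1\rangle;\pi_kG)$ is the class of a gerbe on $P_{k-1}$, and its total space $P_k$ has shape $G\langle k\rangle$.

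For uniqueness, let $P$ and $Q$ be gerbe towers over $G$. By Lemmas 2.1–2.3, the map
$$\mathrm{Map}_{/G}(P,Q)\to\mathrm{Map}_{/G}(P,Q^\delta)\simeq\mathrm{Map}_{/\int G}(\textstyle\int P,\int Q)$$
is bijective on $\pi_0$. Thus $\int$ is fully faithful on the homotopy category of gerbe towers over $G$. So towers with equivalent shapes over $\int G$ are equivalent.

**Part (2).** Put $Q=\int P_n$ and $\tau=\tau_{\le n}\int G$, so that $Q$ is the fibre of $\int G\to\tau$. Then $\mathrm{End}_{\int G}(Q)$ is the fibre of
$$\textstyle\int G\to\mathrm{Map}(Q,\int G)\to\mathrm{Map}(Q,\tau).$$
Since $Q$ is $n$-connected and $\tau$ is $n$-truncated, evaluation at a point of $Q$ over the unit is an equivalence $\mathrm{Map}(Q,\tau)\simeq\tau$. Under it, the displayed composite becomes the truncation map. Therefore $\mathrm{End}_{\int G}(Q)\to\int G$ is an $n$-connected cover.

This monoid is connected, so it equals $\mathrm{Sym}_{\int G}(Q)$. Its delooping is the $(n+1)$-connected cover of $B\int G$, so it is $G\langle n\rangle$ as a group object. By (3), it is the shape of $\mathrm{Sym}_G(P_n)$. The map $\mathrm{Sym}_G(P_n)\to G$ is objectwise surjective on $\pi_0$ because (3.2) and $Q\to\int G$ are.

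It remains to compare with Bunk's group. For a bundle gerbe $\mathcal G:M\to B^2U(1)$ and an action of $H$ on $M$, a $c$-point of $\mathrm{Sym}(\mathcal G)$ is a map $h:c\to H$ with an isomorphism $\mathcal G\to h^*\mathcal G$ over $c\times M$. Thus
$$\mathrm{Sym}(\mathcal G)=H\times_{[M,B^2U(1)]}\{\mathcal G\}.\tag{3.3}$$

Let $M=H$, let $\mathcal G$ be basic, and let $p:P\to H$ be its total space. An isomorphism of gerbes induces an equivalence of total spaces. This gives a homomorphism $\mathrm{Sym}(\mathcal G)\to\mathrm{Sym}_H(P)$ of extensions of $H$, and it suffices to compare kernels.

By the above, all elements of $\mathrm{End}_H(P)$ are invertible. Since $P$ is principal, its endomorphisms over $H$ form the object $[P,BU(1)]$. The map on kernels is therefore
$$p^*:[H,BU(1)]\to[P,BU(1)].$$
Now $BU(1)$ is the fibre of $K(\mathbb Z,2)\to B^2\mathcal O$. The map $p$ induces an equivalence on $[-,K(\mathbb Z,2)]$ because both shapes are 2-connected, and on $[-,B^2\mathcal O]$ by Lemma 2.2. So $p^*$ is an equivalence.

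**Part (4).** Put $C=\mathrm{Map}(\int M,K(\mathbb Z,3))$. After translating by $\mathcal G$, the fibre of $[M,B^2U(1)]\to C$ through $\mathcal G$ is $[M,B^2\mathcal O]\simeq B^2[M,\mathcal O]$. By (3.3), the map $\mathrm{Sym}(\mathcal G)\to H\times_C\{\mathcal G\}$ is therefore linear. As $H$ is connected, $\mathrm{Sym}(\mathcal G)\to H$ is objectwise surjective on $\pi_0$. By (S3) there is a fibre sequence
$$\textstyle\int\mathrm{Sym}(\mathcal G)\to\int H\to C.$$

If the first map is a 3-connected cover, its fibre $\Omega C$ is a $K(\mathbb Z,2)$. Since $\pi_i\Omega C=\mathrm H^{2-i}(M;\mathbb Z)$, the space $\Omega C$ is a $K(\mathbb Z,2)$ exactly when $M$ is connected and $\mathrm H^1(M;\mathbb Z)=\mathrm H^2(M;\mathbb Z)=0$.

Under these conditions, evaluation at $x\in M$ identifies the component of $\mathcal G$ in $C$ with $K(\mathbb Z,3)$. The second map then represents the pullback of the Dixmier–Douady class along $h\mapsto hx$. Its fibre is the 3-connected cover exactly when this class is a generator. ∎

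## 4. Proof of Theorem B

We realise the homotopy quotient of $\int G$ by $\Theta$ as an open subset of a Hilbert space, on which a contractible Lie group acts transitively. The required group will be a stabiliser. We first treat a compact Lie group $L$ in place of $G$.

A Fréchet manifold $X$ defines the presheaf $C^\infty(-,X)$. Restricting smooth simplices gives a natural map $\int X\to\mathrm{Sing}\,X$, compatible with products.

**Lemma 4.1.** If $X$ is open in the product of a manifold and a Fréchet space, then $\int X\to\mathrm{Sing}\,X$ is an equivalence.

*Proof.* Cover $X$ by products of small geodesically convex balls with convex open sets. Every nonempty finite intersection is smoothly contractible, so the claim holds for it. Both $\int X$ and $\mathrm{Sing}\,X$ are the homotopy colimits of their values on the Čech nerve, by (S4) and [Se] respectively. ∎

### Step 1. An open subset of a Hilbert space

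**Lemma 4.2.** There are a real Hilbert space $Z$, an orthogonal representation of $L$ on $Z$ that is smooth for the operator norm, and a bounded, connected, $L$-invariant open set $U\subset Z$, such that the Borel construction $U_{hL}$ is equivalent to $B\Theta$ over $B\int L$.

*Proof.* Choose a simplicial complex $\Sigma$ of homotopy type $B\Theta$, with vertex set $I$. For each simplex $\sigma$ put
$$W_\sigma=\Big\{w\in\ell^2(I):\ \|w\|<1,\ \ \min_{i\in\sigma}w_i>\sup_{j\notin\sigma}|w_j|\Big\},$$
where an empty supremum is $0$. These sets are open and convex.

If $i\in\sigma\setminus\sigma'$ and $j\in\sigma'\setminus\sigma$, a point of $W_\sigma\cap W_{\sigma'}$ would satisfy $w_i>|w_j|$ and $w_j>|w_i|$, which is impossible. For a chain of simplices, a small multiple of the sum of their indicator functions lies in all the corresponding sets. So the nerve of this cover is the barycentric subdivision of $\Sigma$. By the nerve theorem, $W=\bigcup_\sigma W_\sigma$ is homotopy equivalent to $|\Sigma|$.

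Embed $L$ in $O(N)$. Let $F=\mathrm{Hom}(\mathbb R^N,\ell^2)$ with the Hilbert–Schmidt norm and the action $l\cdot z=z\circ l^{-1}$. The subset $\mathrm{St}\subset F$ of isometric embeddings is contractible, and $\mathrm{St}\to\mathrm{St}/L$ is a universal principal $L$-bundle. Represent $B\Theta\to B\int L$ by a continuous map $f:W\to\mathrm{St}/L$, and regard each $f(w)$ as an orbit in $F$.

Each such orbit is a compact submanifold of a finite-dimensional subspace of $F$. All of them are congruent under $O(\ell^2)$. Orthogonal projection onto that subspace and the tubular neighbourhood theorem therefore give a single $\varepsilon>0$ such that every point within $\varepsilon$ of one of these orbits has a unique nearest point on it. Put
$$Z=\ell^2(I)\oplus F,\qquad U=\{(w,z):w\in W,\ \mathrm{dist}(z,f(w))<\varepsilon\},$$
with $L$ acting trivially on $\ell^2(I)$. The set $U$ is open, bounded and invariant.

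The nearest point depends continuously on $(w,z)$, by its uniqueness and the compactness of $L$. Moving $z$ linearly to it is an equivariant deformation retraction of $U$ onto $f^*\mathrm{St}=\{(w,z):z\in f(w)\}$. Hence $U_{hL}\simeq W\simeq B\Theta$ over $B\int L$.

Finally, $U$ is the homotopy fibre of $B\Theta\to B\int L$. It is connected because $\pi_0\Theta\to\pi_0L$ is onto. ∎

### Step 2. A contractible group acting transitively

Let $V$ be the Fréchet space of smooth maps $\gamma:Z\to Z$ that vanish outside $U$ and for which every seminorm $\sup_x\|d^k\gamma(x)\|$, $k\ge0$, is finite. Composing the maps $\mathrm{id}+\gamma$ makes $V$ a monoid with unit $0$ and product
$$\gamma*\eta=\eta+\gamma\circ(\mathrm{id}+\eta).$$
Let $D$ be its group of units. The corresponding diffeomorphisms fix $Z\setminus U$ pointwise, so they preserve $U$.

Lie groups of this kind were constructed by Walter [Wa]. We include the short argument for our case.

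**Lemma 4.3.** $D$ is open in $V$ and is a Fréchet–Lie group. It acts smoothly on $U$, and $L$ acts smoothly on $D$ by conjugation.

*Proof.* A map between open subsets of Fréchet spaces is smooth if and only if it takes smooth curves to smooth curves [KM]. By Taylor's formula, a curve $s\mapsto\gamma_s$ in $V$ is smooth exactly when $(s,x)\mapsto\gamma_s(x)$ is smooth and each of its derivatives is bounded uniformly in $x$, locally uniformly in $s$.

The chain rule now shows that $*$ and evaluation are smooth. For conjugation, differentiating $l_s\gamma_s(l_s^{-1}x)$ produces bounded factors and factors linear in $x$. All derivatives vanish outside the bounded set $\overline U$, so the required bounds hold.

Next suppose $\sup_x\|d\gamma_s(x)\|<1$. By the contraction principle and the implicit function theorem, $\mathrm{id}+\gamma_s$ has an inverse $\mathrm{id}+\eta_s$, smooth in $(s,x)$, with
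$$\eta_s=-\gamma_s\circ(\mathrm{id}+\eta_s).$$
Thus $\eta_s$ is bounded, and it vanishes outside $U$. Differentiating this identity expresses $(1+d\gamma_s)$, applied to a derivative of $\eta$ of order $m$, in terms of derivatives of $\gamma$ and derivatives of $\eta$ of order less than $m$. The operators $(1+d\gamma_s(x))^{-1}$ are bounded uniformly in $x$, locally uniformly in $s$. By induction on $m$, $\eta_s$ is a smooth curve in $V$.

So $D$ contains a neighbourhood of $0$ on which inversion is smooth. Translation by a unit is a diffeomorphism of $V$. Hence $D$ is open and inversion is smooth on all of $D$. ∎

Put
$$\Lambda=\{\gamma\in C^\infty([0,1],V):\gamma_0=0\},\qquad E=\{\gamma\in\Lambda:\gamma_t\in D\text{ for all }t\}.$$
The set $E$ is open in the Fréchet space $\Lambda$, and it is a Lie group under the pointwise product. Shrinking paths to their initial point contracts it smoothly. The Fréchet–Lie group $J=L\ltimes E$ acts smoothly on $U$ by
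$$(l,\gamma)\cdot x=l\big(x+\gamma_1(x)\big).$$

For $x\in U$, choose a bump function $\beta_x(y)=b(\|y-x\|^2)$ with $\beta_x(x)=1$ and support in a ball contained in $U$. Define a continuous linear map
$$s_x:Z\to\Lambda,\qquad s_x(v)_t=t\,\beta_x\,v .$$
For small $v$, the element $s_x(v)$ lies in $E$ and moves $x$ to $x+v$. The $E$-orbits are therefore open. Since $U$ is connected, $E$ acts transitively. The same elements give smooth local sections of every orbit map $J\to U$.

### Step 3. The stabiliser

Fix $x_0\in U$ and let $\widehat L\subset J$ be its stabiliser. The continuous linear map $\lambda:\Lambda\to Z$, $\lambda(\gamma)=\gamma_1(x_0)$, has the right inverse $s_{x_0}$, and
$$\widehat L=\{(l,\gamma)\in L\times E:\ \lambda(\gamma)=l^{-1}x_0-x_0\}.$$
The diffeomorphism
$$(l,\gamma)\longmapsto\big(l,\ \gamma-s_{x_0}(l^{-1}x_0-x_0)\big)$$
of $L\times\Lambda$ carries $\widehat L$ onto an open subset of $L\times\ker\lambda$. Thus $\widehat L$ is a split submanifold of $J$, and hence a Fréchet–Lie group.

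In these coordinates the homomorphism $\widehat L\to L$ is the projection. It therefore has smooth local sections, and its kernel is open in $\ker\lambda$. It is onto because $E$ acts transitively on $U$. So it is an extension of Fréchet–Lie groups and a smooth principal bundle.

### Step 4. The shape of the stabiliser

Let $J/\widehat L$ be the objectwise quotient presheaf, and write $/\!/$ for homotopy quotients in $\mathbf H$. The orbit map has local sections, so $J/\widehat L\subset U$ is dense. By (S4) and (S1),
$$B\widehat L\simeq(J/\widehat L)/\!/J\longrightarrow U/\!/J$$
is a shape equivalence. Since $E$ is smoothly contractible, $U/\!/L\to U/\!/J$ is a shape equivalence too. Both maps lie over $BL$, through the projection $J\to L$. Lemmas 4.1 and 4.2 now give
$$B\textstyle\int\widehat L\simeq\int(U/\!/L)\simeq U_{hL}\simeq B\Theta\qquad\text{over }B\int L .$$
The fibre over the base point is connected, so this equivalence can be made pointed. Taking loops gives $\int\widehat L\simeq\Theta$ as group objects over $\int L$. By Lemma 4.1, the same holds for $\mathrm{Sing}\,\widehat L$.

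### Step 5. General $G$

Let $L\subset G$ be a maximal compact subgroup. Its inclusion is a homotopy equivalence, by the Cartan–Malcev–Iwasawa theorem. So we may regard $\Theta$ as lying over $\int L$, and we obtain $\rho:\widehat L\to L\subset G$ as above. If $G$ is compact, take $\widehat G=\widehat L$. Otherwise put
$$\widehat G=\{(a,\alpha)\in\widehat L\times C^\infty([0,1],G):\ \alpha(0)=\rho(a)\},\qquad q(a,\alpha)=\alpha(1).$$
This is the semidirect product of $\widehat L$ with the group of based paths in $G$, so it is a Fréchet–Lie group.

Endpoint evaluation $C^\infty([0,1],G)\to G\times G$ is a smooth principal bundle over an open subgroup, with the based loop group as fibre. Its pullback along $\rho\times\mathrm{id}$ is $\widehat G\to\widehat L\times G$. Hence $A=\ker q$ is a Fréchet–Lie subgroup and $q$ has smooth local sections. The map $q$ is onto because $L$ meets every component of $G$.

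The inclusion $\widehat L\to\widehat G$ by constant paths is a homomorphism over $G$ and a smooth homotopy equivalence. So $\int\widehat G\simeq\mathrm{Sing}\,\widehat G\simeq\Theta$ as group objects over $\int G$.

It remains, in both cases, to lift each smooth map $c\to G$ to $\widehat G$. The pulled-back principal $A$-bundle on $c$ is topologically trivial. By Müller–Wockel [MW], smooth principal bundles with locally convex structure group over a finite-dimensional paracompact manifold are smoothly isomorphic if they are continuously isomorphic. So the bundle has a smooth section, which gives the lift. This proves Theorem B. ∎

## 5. Proof of Theorem C

In the terminology of §2, a model $\Gamma$ of $G\langle n\rangle$ is toral when $B\Gamma\to BG$ is a tower of gerbes of degrees at least $4$. Taking loops shows that $\Gamma\to G$ is then a gerbe tower.

**Part (1).** Let $\Gamma$ be a toral model. By Lemma 2.2, $\mathrm H^i(BG;\mathcal O)\to \mathrm H^i(B\Gamma;\mathcal O)$ is an isomorphism. Its composite with $\chi^i$ factors through $\mathrm H^i(\int B\Gamma;\mathbb R)$. This group vanishes for $0<i\le n+1$, since $\int B\Gamma$ is $(n+1)$-connected. So $\chi^i=0$ in that range.

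Conversely, assume this vanishing. Put $X_3=BG$, whose shape is 3-connected. Let $3\le k\le n$, and suppose $X_k\to BG$ is a gerbe tower whose shape is the $k$-connected cover. Put $\pi=\pi_kG$, and let $u\in \mathrm H^{k+1}(\int X_k;\pi)$ be the fundamental class.

The rational cohomology of $\int BG$ is a polynomial algebra, so its rational Hurewicz map is injective. Therefore the image of $u$ in
$$\mathrm H^{k+1}(\textstyle\int X_k;\pi\otimes\mathbb R)=\mathrm{Hom}(\pi,\pi\otimes\mathbb R)$$
is pulled back from $BG$. Since $\chi^{k+1}=0$, the image of $u$ in $\mathrm H^{k+1}(X_k;\pi\otimes\mathcal O)$ vanishes. By (G), $u$ is the class of a gerbe. Let $X_{k+1}$ be its total space.

The presheaf $X_{n+1}$ is objectwise connected. Choose a base point in it over that of $BG$. Then $\Gamma=\Omega X_{n+1}$ is a toral model.

**Part (2).** For compact $G$, the proof of Lemma 2.2 shows that $BG$ has the $\mathcal O$-cohomology of a point. So a toral model exists by (1).

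Let $\Gamma$ and $\Gamma'$ be toral models. By Lemma 2.2, $B\Gamma$ also has the $\mathcal O$-cohomology of a point, so each pointed mapping space $\mathrm{Map}_*(B\Gamma,B^j\mathcal O^r)$ is contractible. By Lemma 2.3(1), $\mathrm{Map}_*(B\Gamma,-)$ therefore inverts $B\Gamma'\to(B\Gamma')^\delta$. So the space of homomorphisms $\Gamma\to\Gamma'$ over $G$ is the space of pointed maps $\int B\Gamma\to\int B\Gamma'$ over $\int BG$.

The latter is a space of paths in $\mathrm{Map}_*(\int B\Gamma,\tau_{\le n+1}\int BG)$, which is contractible because $\int B\Gamma$ is $(n+1)$-connected. Thus all mapping spaces between toral models are contractible, which proves (2).

**Part (3).** By Theorem A(1), $\Gamma\simeq P_n$ over $G$. Left translation therefore gives a homomorphism $\Gamma\to\mathrm{Sym}_G(P_n)$ over $G$. Both shapes are $n$-connected covers of $\int G$, so the induced map is an isomorphism on all homotopy groups.

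**Part (4).** Let $\Gamma=\mathrm{String}(H)$. Its homotopy presheaves are $\pi_0=H$ and $\pi_1=U(1)$, with trivial action of $H$. Those of $\mathrm{Sym}(\mathcal G)\simeq\mathrm{Sym}_H(\Gamma)$ are $\pi_0=H$ and $\pi_1=[H,U(1)]$, with the translation action, because every line bundle on $c\times H$ is trivial.

The homomorphism in (3) induces an equivariant map $j:U(1)\to[H,U(1)]$ on $\pi_1$. By equivariance, $j$ lands in the constant functions. Evaluation at the unit, $\mathrm{Sym}_H(\Gamma)\to\Gamma$, is a left inverse of that homomorphism. So $j$ is the inclusion of the constants.

A smooth map $c\times H\to U(1)=\mathbb R/\mathbb Z$ has a real lift, unique up to an integer. Splitting off the Haar mean of the lift gives an isomorphism of $H$-modules
$$[H,U(1)]\cong U(1)\oplus C_0^\infty(H).$$
Let $\kappa\in \mathrm H^3(BH;U(1))$ be the Postnikov invariant of $B\Gamma$. By naturality, that of $B\mathrm{Sym}(\mathcal G)$ is $j_*\kappa=(\kappa,0)$. Hence
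$$\mathrm{Sym}(\mathcal G)\simeq\Gamma\times_H\big(H\ltimes BC_0^\infty(H)\big)=\Gamma\ltimes BC_0^\infty(H).\qquad∎$$

**Example 5.1.** Let $G$ be the universal cover of $SL_{2m}(\mathbb R)$, with $m\ge2$. Then $G\langle n\rangle$ has no toral model for $n\ge2m-1$.

By Milnor [M2], an oriented plane bundle of Euler number $e$ on a closed surface of genus $g\geq1$ has a flat $SL_2(\mathbb R)$-structure when $|e|\le g-1$. Take $e=2$ on a surface $S$ of genus $3$. The $m$-fold product is a flat bundle of rank $2m$ on $S^m$, with Euler number $2^m$ and $w_2=0$. Its holonomy therefore lifts to a homomorphism $\Pi=\pi_1(S^m)\to G$.

For the discrete group $\Pi$, the map $\mathrm H^*(B\Pi;\mathbb R)\to \mathrm H^*(B\Pi;\mathcal O)$ is an isomorphism. By naturality, $\chi^{2m}$ is nonzero on the Euler class, and Theorem C(1) applies.

In particular, the universal cover of $SL_4(\mathbb R)$ has no toral string extension. Theorems A and B nevertheless give a symmetry model and a Fréchet–Lie model of $G\langle n\rangle$ for every $n\ge3$.
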